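\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\FZ}{\mathbb{Z}}
\newcommand{\FC}{\mathbb{C}}
\newcommand{\FR}{\mathbb{R}}
\newcommand{\FQ}{\mathbb{Q}}
\newcommand{\FT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sR}{\mathcal{R}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\bbe}{\mathbf{e}}

\title[Strong equidistribution of generalized Dedekind sums]
{Strong equidistribution of generalized Dedekind sums in every dimension}
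\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vardi and Myerson used automorphic forms of real weight to prove that every nonzero real multiple of the classical Dedekind sum is equidistributed modulo $1$. We prove this for the generalized Dedekind sums of every dimension and every even weight. These include Zagier's sums, which are the eta invariants of lens spaces. Outside the classical case we show more: the sums of a given dimension and weight are jointly equidistributed, and this holds for almost every single denominator. When the weight exceeds the dimension, we bound the mean discrepancy with a power saving whose exponent does not depend on the multipliers. No automorphic form is used. Instead, the reciprocity law and a box norm inequality transfer the problem from the denominator to a small auxiliary prime.
\end{abstract}
\maketitle

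\tableofcontents

\section{Introduction}

For coprime integers $p$ and $q>0$, the classical Dedekind sum is
$$
s(p,q)=\sum_{k \bmod q}\bar B_1\Big(\frac kq\Big)\bar B_1\Big(\frac{kp}q\Big)
=\frac1{4q}\sum_{k=1}^{q-1}\cot\frac{\pi k}{q}\cot\frac{\pi kp}{q}.
$$
There are two kinds of theorems on its distribution modulo $1$. The first comes from Rademacher's congruence $12s(p,q)\equiv (p+\bar p)/q \pmod 1$ (see \cite{RG}). The Weyl sums of $12s(p,q)$ are then Kloosterman sums, and Weil's bound applies.

The congruence says nothing about the integer part of $12s(p,q)$, so it does not reach $rs(p,q)$ for general $r$. Vardi \cite{Vardi} proved that $rs(p,q)$ is equidistributed for \emph{every} real $r\ne0$ when the fractions $p/q$ are listed by denominator. Myerson \cite{Myerson} proved the same for the pairs $(p/q,rs(p,q))$. This second kind of statement is called strong equidistribution. The proofs regard $\bbe(rs(p,q))$ as part of the multiplier system of $\eta(\tau)^{2r}$ and rely on spectral theory, as do the extensions to Fuchsian groups \cite{Burrin} and to elliptic Dedekind sums \cite{KW}.

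This article proves strong equidistribution for the generalized sums of all dimensions. Fix a \emph{dimension} $n=d+1\ge2$ and put $c_m(z)=\cot^{(m)}(z)/m!$. For $\bm=(m_0,\dots,m_d)\in\FZ_{\ge0}^n$ and $a=(a_0,\dots,a_d)$ with every $a_i$ prime to $q$, let
\begin{equation}\label{defD}
D_\bm(q;a):=\frac1q\sum_{k=1}^{q-1}\prod_{i=0}^d c_{m_i}\Big(\frac{\pi ka_i}{q}\Big).
\end{equation}
The \emph{weight} of $D_\bm$ is $W=\sum_i(m_i+1)$. The sum vanishes for odd $W$, so we fix an even $W\ge n$ and write $\sM$ for the set of $\bm$ of weight $W$. When $W=n$ the only sum is $D_\bz$, which is Zagier's higher dimensional Dedekind sum \cite{Zagier} divided by $\pm q$.

A finite Fourier transform gives
$$
q^{W-n}\sum_{\substack{k\in(\FZ/q\FZ)^n\\ a\cdot k\equiv0}}\ \prod_{i=0}^d\bar B_{m_i+1}\Big(\frac{k_i}q\Big)
=\frac{\prod_i(m_i+1)!}{(-4)^{W/2}}\,D_\bm(q;a)+\frac1q\prod_{i=0}^d\bar B_{m_i+1}(0).
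$$
The sums on the left describe the Todd series of a simplicial lattice cone whose proper faces are nonsingular. For $n=2$ and $a=(p,-1)$ the left side is $q^{i+j-2}s_{ij}(p,q)$, where $(i,j)=(m_0+1,m_1+1)$ and $s_{ij}$ is the sum of Apostol and Carlitz \cite{Apostol,Carlitz}.

Jun and Lee \cite{JL} derived an analogue of Rademacher's congruence for $s_{ij}$ from the cocycle property of the Todd series. They deduced that $R(i,j)q^{i+j-2}s_{ij}(p,q)$ is equidistributed for an explicit integer $R(i,j)$. Further results in dimension two are in \cite{LJC,CJLL}. Chae, Jun and Lee \cite{CJL} extended the congruence and the equidistribution theorem to higher dimension. The theorems of \cite{JL,CJL} are of the first kind, since the multiplier is chosen so that the fractional part is given by a Laurent polynomial modulo $q$. For $n\ge3$ we know of no earlier result for general multipliers. Limit laws for the size of the two-dimensional sums, as in \cite{BD,ESW}, concern a different question.

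Choose nonzero real numbers $r_\bm$ for $\bm\in\sM$. Let $\Delta(q)$ be the discrepancy, with respect to boxes, of the $\varphi(q)^d$ points
\begin{equation}\label{points}
\Big(\frac{p_1}q,\dots,\frac{p_d}q,\ \big(r_\bm D_\bm(q;1,p_1,\dots,p_d)\big)_{\bm\in\sM}\Big)\in\FT^{d}\times\FT^{\sM},
\qquad p_j\in(\FZ/q\FZ)^*.
\end{equation}

\begin{thm}[main theorem]\label{main}
Let $W\ge4$ be even and $2\le n\le W$. For all nonzero real numbers $r_\bm$,
$$
\sum_{q\le X}\Delta(q)=o(X).
$$
In particular $\Delta(q)\to0$ along a set of denominators of density one, and the points \eqref{points}, listed by increasing $q$, are equidistributed.
\end{thm}

The only case omitted, $W=n=2$, is the classical one. So the theorem of Vardi and Myerson holds in every dimension and every even weight. When $W>n$ we obtain a rate, with no Diophantine condition on the multipliers.

\begin{thm}\label{rate}
If $W>n$, there is $\delta>0$ depending only on $W$ such that, for all nonzero real numbers $r_\bm$,
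$$
\sum_{q\le X}\Delta(q)\ll_{W,r} X^{1-\delta}.
$$
Hence $\Delta(q)\le q^{-\delta/2}$ for all but $O(X^{1-\delta/2})$ denominators $q\le X$, and in particular for almost all primes.
\end{thm}

Taking $r_\bm=1/v$ gives access to the integer parts, which the congruences leave undetermined. Also, for even $n$ the eta invariant of the odd signature operator on the lens space $L(q;a)$ is $\pm D_\bz(q;a)$, with a sign depending only on $n$ \cite{APS}. Thus Thm.~\ref{main} contains the following.

\begin{cor}
Each of the following holds as $q\to\infty$ in a set of density one.
\begin{enumerate}
\item For $W\ge4$ and a given integer $v\ge2$, the integers $[D_\bm(q;1,p)]$, $\bm\in\sM$, are jointly equidistributed modulo $v$, independently of the fractional parts.
\item For $k\ge2$ and a given real $\lambda>0$, the eta invariants of the $(4k-1)$-dimensional lens spaces $L(q;1,p)$ are equidistributed modulo $\lambda$.
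\end{enumerate}
\end{cor}

We do not remove the exceptional set of denominators, and for $W=n$ our proof gives no rate.

Both theorems follow from bounds for the following exponential sums.

\begin{defn}[Generalized Kloosterman sum with real multipliers]\label{GKS}
For a nonzero vector $r=(r_\bm)\in\FR^\sM$ and integers $k_{ij}$, put
$$
\Phi(q;a):=\sum_{\bm\in\sM}r_\bm D_\bm(q;a)+\frac1q\sum_{i\ne j}k_{ij}a_i\bar a_j .
$$
Let $F(q;a)=\bbe(\Phi(q;a))$ if every $a_i$ is prime to $q$, and $F(q;a)=0$ otherwise. Define
$$
K(q):=\frac1{q^d}\sum_{p\in(\FZ/q\FZ)^d}F(q;1,p),\qquad
E(X):=\frac1X\sum_{X<q\le2X}|K(q)|.
$$
\end{defn}

\begin{thm}\label{bound}
\begin{enumerate}
\item If $W>n$, then $E(X)\ll_W X^{-\delta}$ for some $\delta=\delta(W)>0$. This is uniform over all $\Phi$ such that $|k_{ij}|\le X^{1/10}$, and $X^{-1/10}\le|r_\bm|\le X^{1/10}$ whenever $r_\bm\ne0$.
\item If $W=n\ge4$, then $E(X)\to0$ for each fixed $\Phi$.
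\end{enumerate}
\end{thm}

The idea is to let the denominator vary. Since $F(q;a)$ depends only on the point $(a_0:\dots:a_d)$ modulo $q$, we can replace $(1,p)$ by $(N,A_1,\dots,A_d)$, where $N$ is a small prime and the $A_j$ are somewhat smaller than $q$. As a function of $q$, the reciprocity law writes $\Phi(q;N,A)$, up to a smooth term, as a sum of quasi-polynomials with periods $N,A_1,\dots,A_d$. We know nothing about the terms of period $A_j$, but the Cauchy--Schwarz inequality removes them.

If $W>n$, what remains is a Weyl sum whose leading coefficient is controlled by the congruence modulo $N$. If $W=n$ and $r$ is irrational, the cancellation comes from the polynomial term of the reciprocity law. If $W=n$ and $r=u/v$, neither source is available. In that case we show that the $v$-th \emph{power} of a local average of $F$ is governed by the congruence modulo $N$, and that this forces the average to vanish.

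Several tools are borrowed. The reciprocity law and its proof by residues are due to Zagier \cite{Zagier} and Beck \cite{Beck}. Lemma~\ref{congruence} is the case of a prime modulus of the congruences in \cite{JL,CJL}. The box norm inequality goes back to \cite{BNS} and to Gowers; see \cite[App.~B]{GT2}. The passage to a $v$-th power rests on the same principle as the treatment of products of dual functions in \cite{GT1}.

The paper is organized as follows. Sec.~2 illustrates the method on the classical sum. Sec.~3 proves the congruence and the reciprocity law in the forms we need. Sec.~4 introduces the small prime. The two parts of Thm.~\ref{bound} are proved in Sec.~5 and Sec.~6, and the latter ends with the proofs of Thm.~\ref{main} and Thm.~\ref{rate}.

\begin{center}
\bf Notations and convention
\end{center}

\begin{itemize}
\item We write $\FT=\FR/\FZ$ and $\bbe(x)=\exp(2\pi\sqrt{-1}\,x)$. The integer part of $x$, its fractional part and its distance to $\FZ$ are $[x]$, $\langle x\rangle$ and $\|x\|$.
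\item $B_l$ is the $l$-th Bernoulli number and $\bar B_l$ is the periodic Bernoulli function, with $\bar B_1(0)=0$.
\item In a fraction $\bar x/q$ or a sum $s(\bar x,q)$, the bar denotes the inverse modulo $q$.
\item $\EE$ denotes an average, and $I_H=\{1,\dots,H\}$. The parameters $H\ge2$ and $X$ are integers, and $X$ is large.
\item Implied constants may depend on $W$. In Sec.~2 and Sec.~6 they may also depend on $\Phi$.
\end{itemize}

\section{Strong equidistribution of classical Dedekind sums}

As a model, we recover the theorem of Vardi and Myerson, without its error term, from reciprocity. Nothing later depends on this section. Here $r\neq0$, $k\in\FZ$ and
$$
K(q)=\frac1q\sum_{p\in(\FZ/q\FZ)^*}\bbe\Big(rs(p,q)+\frac{kp}q\Big).
$$
By Weyl's criterion and partial summation, it is enough to show that the sum of $K(q)$ over $X<q\le2X$ is $o(X)$. For $r\in12\FZ$ this follows from Weil's bound, so let $r\notin12\FZ$.

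\subsection{Rademacher's three-term relation}
For pairwise coprime $q,N,A>0$ one has \cite{RG}
$$
s(A\bar N,q)+s(N\bar q,A)+s(q\bar A,N)=\frac{q^2+N^2+A^2}{12qNA}-\frac14 .
$$
Fix coprime $N,A$ with $NA\le X/H$, and put $p\equiv A\bar N\pmod q$. Then $p/q\equiv-A\bar q/N+A/(Nq)$ modulo $1$. So for $q\in(X,2X]$ prime to $NA$,
$$
\bbe\Big(rs(p,q)+\frac{kp}q\Big)=\bbe\Big(\frac{rq}{12NA}\Big)\lambda(q)+O(1/H),
$$
where $|\lambda|\le1$ and $\lambda$ has period $NA$.

\subsection{Summation over the denominator}
On each class modulo $NA$ the main term is a geometric progression of ratio $\bbe(r/12)\ne1$. Hence the sum over $q$ is $O(X/H)$. Lemma~\ref{sampling}(II) below shows that, up to a mean error $O(1/H)$, $K(q)$ is an average of these terms over pairs $(N,A)$ with $N>H$ prime. The pairs with $N\mid A$ have proportion at most $1/H$. Letting $X\to\infty$ and then $H\to\infty$ proves the claim.

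\section{Generalized Dedekind sums as functions of the denominator}

\subsection{A Laurent polynomial}
Write $\cot z=\sum_{l\ge0}\gamma_lz^{l-1}$. Here $\gamma_l=(-4)^{l/2}B_l/l!\ne0$ for even $l$, and $\gamma_l=0$ for odd $l$. Then
\begin{equation}\label{cm}
c_m(z)=(-1)^mz^{-m-1}+\sum_{j\ge0}\binom{j+m}{m}\gamma_{j+m+1}z^j .
\end{equation}
Let $\CT$ denote the constant term at $z=0$, and put
$$
R_\bm(z)=\prod_{i=0}^dc_{m_i}(a_iz),\qquad \omega_\bm(a)=\CT R_\bm .
$$
Thus $\omega_\bm$ is a Laurent polynomial, homogeneous of degree $0$. It involves only the $\gamma_l$ with $l\le W$, so its coefficients are integral at every prime $N>W+1$. The only negative power of $a_i$ that can occur is $a_i^{-m_i-1}$. In particular
$$
\omega_\bm(a)=a_0^{-m_0-1}\varrho_\bm(a_1,\dots,a_d)+(\text{a polynomial in }a_0)
$$
for a Laurent polynomial $\varrho_\bm$.

\begin{lem}\label{polar}
The monomial $a_1^{W-m_1-1}\prod_{j\ge2}a_j^{-m_j-1}$ occurs in $\varrho_\bm$ with the nonzero coefficient $\pm\binom{W-1}{m_1}\gamma_W$. It does not occur in $\varrho_{\bm'}$ for any other $\bm'\in\sM$ with $m'_0=m_0$.
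\end{lem}
\begin{proof}
The monomial arises by taking the polar term of \eqref{cm} in every factor except the one with index $1$. This gives its coefficient. If it occurs in $\varrho_{\bm'}$, its negative exponents force $m_j'=m_j$ for $j\ge2$. The weight then determines $m'_1$.
\end{proof}

\subsection{Congruence for a prime denominator}

\begin{lem}\label{congruence}
Let $N>W+1$ be a prime not dividing $a_0\cdots a_d$. Then $m_0!\cdots m_d!\,ND_\bm(N;a)$ is an integer of size $O(N^{W+1})$, and
$$
ND_\bm(N;a)\equiv-\omega_\bm(a)\pmod{N\FZ_{(N)}} .
$$
\end{lem}
\begin{proof}
The size bound follows from $c_m(\pi k/N)\ll N^{m+1}$. The function $m!\,c_m$ is an integer polynomial in $\cot$, of degree $m+1$ and of the same parity as $m+1$. Put $x=e^{2\sqrt{-1}z}$. As $W$ is even, we have $R_\bm(z)=T(x)$, where $m_0!\cdots m_d!\,T$ is an integer polynomial in the functions $(x^{a_i}+1)/(x^{a_i}-1)$. For $\zeta=\bbe(1/N)$ we have $ND_\bm(N;a)=\tr T(\zeta)$. This proves integrality away from $N$.

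Expand $T(x)=\sum_{j\ge-W}g_j(x-1)^j$. The $g_j$ lie in $\FZ_{(N)}$, and the series converges $N$-adically at $\zeta$. It remains to check that
$$
\tr\big((\zeta-1)^j\big)\equiv-\CT\big((e^z-1)^j\big)\pmod{N\FZ_{(N)}}\qquad(j\ge-W).
$$
This is clear for $j\ge0$. For $j<0$, the residue theorem for the form $(x-1)^j\frac{N}{x^N-1}\frac{dx}x$ gives
$$
\tr\big((\zeta-1)^j\big)=(-1)^jN-\CT\Big((e^z-1)^j\frac{Nz}{e^{Nz}-1}\Big).
$$
The congruence follows because $B_l/l!$ is $N$-integral for $l\le W$.
\end{proof}

\subsection{The reciprocity law}
Fix positive integers $a_0,\dots,a_d$, not necessarily pairwise coprime. For $x\in\FQ/\FZ$ let $J(x)=\{j: a_jx=0\}$. Put
$$
\Omega(a)=\sum_{i\ne j}k_{ij}\frac{a_i}{a_j}-\sum_\bm r_\bm\omega_\bm(a),
\qquad M=\max\{m_0: r_\bm\ne0\}.
$$

\begin{prop}\label{reciprocity}
For $q>0$ prime to $a_0\cdots a_d$,
\begin{equation}\label{rec}
\Phi(q;a)\equiv\frac{\Omega(a)}q-\sum_{i\ne j}k_{ij}\frac{a_i\bar q}{a_j}-\sum_{x:\,J(x)\ne\emptyset}P_x(q)\pmod1 .
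\end{equation}
Here $P_x$ is a real polynomial in $q$ of degree less than $W$, whose coefficients depend on $q$ only through $qx\in\FQ/\FZ$. Moreover:
\begin{enumerate}
\item If $W=n$, then $\deg P_x<|J(x)|$, and the leading term of $P_0$ is $r_\bz\gamma_nq^d/(a_0\cdots a_d)$.
\item If $a_0=N$ is a prime not dividing $a_1\cdots a_d$, then $P:=\sum_{k=1}^{N-1}P_{k/N}$ has degree at most $M$. Its coefficient of $q^M$ is
$$
(-N)^{-M}\sum_{m_0=M}r_\bm D_\bm(N;q,a_1,\dots,a_d).
$$
\end{enumerate}
\end{prop}
\begin{proof}
The terms with $k_{ij}$ come from $\bar a_j/q+\bar q/a_j\equiv1/(a_jq)\pmod 1$.

The function $\cot(qz)R_\bm(z)$ has period $\pi$. Its limits as $\operatorname{Im}z\to\pm\infty$ show that its residues over a period add up to $(-1)^{n/2}$ if $\bm=\bz$, and to $0$ otherwise. We absorb this constant in $P_0$. The points $\pi k/q$ with $0<k<q$ are not poles of $R_\bm$, and they contribute $D_\bm(q;a)$. All other poles are at points $\pi x$ with $J(x)\ne\emptyset$. At such a point $R_\bm$ has a pole of order at most $\sum_{j\in J(x)}(m_j+1)$.

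For $x\ne0$ we have $qx\ne0$, and
$$
\cot(qz)=\sum_{l\ge0}c_l(\pi qx)\,q^l(z-\pi x)^l .
$$
So the residue at $\pi x$ is a polynomial of the stated kind, of degree less than the order of the pole. For $x=0$ we use $\cot(qz)=\sum_l\gamma_l(qz)^{l-1}$. The term $l=0$ gives $\omega_\bm(a)/q$, and the others give a polynomial of degree $W-1$. If $\bm=\bz$, its leading term is $\gamma_nq^d/(a_0\cdots a_d)$. This proves \eqref{rec} and (1).

In (2) we have $J(k/N)=\{0\}$. The residue at $\pi k/N$ has degree at most $m_0$, and its coefficient of $q^{m_0}$ is
$$
(-1)^{m_0}N^{-m_0-1}c_{m_0}(\pi kq/N)\prod_{j\ge1}c_{m_j}(\pi ka_j/N).
$$
Summing over $k$ and $\bm$ proves (2).
\end{proof}

We extend $P_x$ to all $q\in\FZ$ by taking its coefficients to be $0$ when $qx=0\ne x$.

\section{Reduction to a small prime}

\subsection{Box norms}
Call $\Lambda:I_H^s\to\FC$ \emph{degenerate} if $\Lambda=\lambda_1\cdots\lambda_s$, where $|\lambda_l|\le1$ and $\lambda_l(t)$ does not depend on $t_l$. Products and conjugates of degenerate functions are degenerate.

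For $\tau=(t^{(0)},t^{(1)})\in I_H^s\times I_H^s$ and $\iota\in\{0,1\}^s$, write $t^\iota=(t_1^{(\iota_1)},\dots,t_s^{(\iota_s)})$. With $\mathcal C$ denoting complex conjugation, put
$$
\square_\tau f=\prod_{\iota}\mathcal C^{|\iota|}f(t^\iota),\qquad \|f\|_\square^{2^s}=\EE_\tau\,\square_\tau f\ge0 .
$$
Applying the Cauchy--Schwarz inequality once in each variable gives the standard bound
\begin{equation}\label{box}
|\EE_t\, f(t)\Lambda(t)|\le\|f\|_\square\qquad\text{for every degenerate $\Lambda$.}
\end{equation}

Given positive integer \emph{steps} $L=(L_1,\dots,L_s)$, we write $q_t=q+t\cdot L$. A function bounded by $1$ that has one of the steps as a period is degenerate when evaluated at $q_t$. Polynomial phases need several steps.

\begin{lem}\label{degenerate}
Let $Q(q)$ be a real polynomial of degree less than $j$ whose coefficients are periodic functions of $q$. If $L_l$ is a period of all the coefficients for $j$ values of $l$, then $t\mapsto\bbe(Q(q_t))$ is degenerate.
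\end{lem}
\begin{proof}
$Q(q_t)$ is a polynomial of degree less than $j$ in the $j$ corresponding variables, with coefficients depending on the other variables. Each of its monomials omits one of these $j$ variables.
\end{proof}

\begin{lem}\label{shift}
Let $f,g:\FZ\to\FC$ be bounded by $1$ and supported in $(X,2X]$, and let $L_l\le X/H$ for all $l$. Suppose that $0\le\eta\le1$, and that for every $q$ there is a degenerate $\Lambda_q$ with $f(q_t)=g(q_t)\Lambda_q(t)+O(\eta)$. Then
$$
\Big|\frac1X\sum_qf(q)\Big|^{2^s}\ll_s\eta+\frac1X\sum_q\|g(q_t)\|_\square^{2^s}.
$$
\end{lem}
\begin{proof}
We have $\sum_qf(q)=\sum_q\EE_tf(q_t)$, where only $O_s(X)$ values of $q$ contribute. Apply \eqref{box} and H\"older's inequality.
\end{proof}

\subsection{Choice of representatives}
We use two schemes for choosing a random prime $N$, together with lengths $Y_1,\dots,Y_d$.
\begin{itemize}
\item[(I)] $N$ is uniform among the primes in $(N_0,2N_0]$, where $N_0\ge H^{2d}$. Every $Y_j$ equals $1/H$.
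\item[(II)] $N$ is a prime in $(H,N_0]$, chosen with probability $1/(\sigma N)$, where $\sigma$ is the sum of the reciprocals of these primes. Here $Y_1=1/(NH)$, and $Y_j=1/H$ for $j\ge2$.
\end{itemize}
Given $N$, the vector $A\in\FZ^d$ is uniform in the box $0<A_j\le XY_j$. For $1\le\rho\le2$ and $\theta\in\FT^d$ put
$$
\nu_\rho(\theta)=\EE_N\prod_{j=1}^d\xi_{N,j}(\theta_j),\qquad
\xi_{N,j}(\theta_j)=\frac{\rho}{Y_j}\,\mathbf 1\big(0<\langle N\theta_j\rangle\le Y_j/\rho\big).
$$
The next lemma is a second moment computation of the kind used in metric Diophantine approximation. It bounds the error
$$
E'(X)=\frac1X\sum_{X<q\le2X}\big|K(q)-\EE_N\EE_AF(q;N,A)\big| .
$$

\begin{lem}\label{sampling}
\begin{itemize}
\item[(I)] In scheme {\rm(I)} we have $\|\nu_\rho-1\|_2\ll N_0^{-1/6}$, and $E'(X)\ll N_0^{-1/6}$ for $X\ge N_0^3$.
\item[(II)] In scheme {\rm(II)}, if $N_0$ is large enough in terms of $H$, then $\limsup_{X\to\infty}E'(X)\ll1/H$.
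\end{itemize}
\end{lem}
\begin{proof}
The function $\xi_{N,j}$ has integral $1$, and $\int\xi_{N,j}^2\le2/Y_j$. Its Fourier coefficients are supported on the multiples $Nk$ of $N$, where they are at most $\min(1,1/(|k|Y_j))$ in size. So for primes $N<N'$, with lengths $Y_j$ and $Y_j'$,
$$
\Big|\int\xi_{N,j}\,\xi_{N',j}-1\Big|\le2\sum_{k\ge1}\min\Big(1,\frac1{kN'Y_j}\Big)\min\Big(1,\frac1{kNY'_j}\Big).
$$
If $Y_j=Y_j'=1/H$, this is $O(H^2/(NN'))$. For $j=1$ in scheme (II), it is at most
$$
2\sum_{k\ge1}\frac{NH}{kN'}\Big(\frac{N'H}{kN}\Big)^{1/2}\ll H^{3/2}(N/N')^{1/2}.
$$
Expanding the square, we find in scheme (I)
$$
\|\nu_\rho-1\|_2^2\ll H^dN_0^{-1}\log N_0+H^2N_0^{-2}\ll N_0^{-1/3},
$$
and in scheme (II)
$$
\|\nu_\rho-1\|_2^2\ll_H\frac1{\sigma^2}\sum_N\frac1N\Big(1+N^{1/2}\sum_{N'>N}N'^{-3/2}\Big)\ll\frac1\sigma .
$$
Note that $\sigma\to\infty$ as $N_0\to\infty$.

Each $\xi_{N,j}$ and each product $\xi_{N,j}\xi_{N',j}$ is a multiple of the indicator of $O(N_0)$ arcs. Its average over $\frac1q\FZ/\FZ$ therefore differs from its integral by $O(N_0/(XY_jY_j'))$. So, in the stated ranges of $X$, the same bounds hold for the mean square of $\nu_{q/X}(p/q)-1$ over $p\in(\FZ/q\FZ)^d$. We may thus insert the weight $\nu_{q/X}(p/q)$ in the definition of $K(q)$.

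If $N\nmid q$, substitute $A\equiv Np\pmod q$. Since $F(q;1,p)=F(q;N,A)$, the term belonging to $N$ becomes
$$
\prod_j(XY_j)^{-1}\sum_AF(q;N,A)=\EE_AF(q;N,A)+O\Big(\sum_j\frac1{XY_j}\Big).
$$
If $N\mid q$, that term is still bounded by $1$, and such $q$ have proportion $O(1/N)$.
\end{proof}

\section{Bounds for generalized Kloosterman sums of higher weight}

We prove Thm.~\ref{bound}(1). Since $K(q)=\varphi(q)^{-1}q^{-d}\sum_{a\bmod q}F(q;a)$, we may permute the indices $0,\dots,d$. As $W>n$, we can therefore assume that $M\ge1$. Let $\sM_0=\{\bm\in\sM:m_0=M\}$, and write $r\cdot u=\sum_{\bm\in\sM_0}r_\bm u_\bm$. We use scheme (I) with
$$
N_0=X^{\epsilon},\qquad\epsilon=2^{-2W-4},\qquad H=[N_0^{1/(2d)}].
$$

\subsection{An integral model of the multipliers}
The next lemma lets us use congruences although the $r_\bm$ are real.

\begin{lem}\label{model}
There is a nonzero $r^*\in\FZ^{\sM_0}$, with entries at most $X$ in size, that has the following property. If $N\le2N_0$, the entries of $u\in\FZ^{\sM_0}$ are $O(N^{W+2})$, and $\|r\cdot u/(W!N)\|\le X^{-1/2}$, then $N\mid r^*\cdot u$.
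\end{lem}
\begin{proof}
We have $|\sM_0|\le2^W$. Apply Dirichlet's theorem on simultaneous approximation to the numbers $\lceil2X^{1/10}\rceil r_\bm$. It gives an integer $\lambda$ with $2X^{1/10}\le\lambda\ll X^{1/10+1/4}$, and integers $r_\bm^*$ with
$$
\lambda r_\bm=r^*_\bm+O\big(X^{-2^{-W-2}}\big)\qquad(\bm\in\sM_0).
$$
The assumptions on $r$ show that $r^*\ne0$ and $r^*_\bm\ll X^{9/20}$. If $b$ is the integer nearest to $r\cdot u/(W!N)$, then
$$
r^*\cdot u-\lambda W!Nb\ll\lambda NX^{-1/2}+N^{W+2}X^{-2^{-W-2}} .
$$
The right side tends to $0$. The left side is an integer, so it vanishes for large $X$.
\end{proof}

Put $\omega^*=\sum_{\sM_0} r^*_\bm\omega_\bm$ and $\varrho^*=\sum_{\sM_0} r^*_\bm\varrho_\bm$.

\subsection{Removal of the large moduli}
Let $(N',A')$ be an independent copy of $(N,A)$. By Lemma~\ref{sampling} and the Cauchy--Schwarz inequality,
\begin{equation}\label{ES}
E(X)^2\ll N_0^{-1/3}+\EE\,|S|,\qquad
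S=\frac1X\sum_{X<q\le2X}F(q;N,A)\overline{F(q;N',A')}.
\end{equation}
Call $(N,A,N',A')$ \emph{regular} if $N$ divides none of $N'$, $A_j$, $A'_j$, and $\varrho^*(A)\not\equiv0\pmod N$.

A nonzero entry of $r^*$ has at most $1/\epsilon$ prime factors above $N_0$. For every other $N$, Lemma~\ref{polar} shows that $\varrho^*$ is a nonzero Laurent polynomial modulo $N$. Its degree is bounded, so it vanishes for a proportion $O(1/N)$ of the $A$. Hence the tuples that are not regular have proportion $O(1/H)$.

Fix a regular tuple. As steps we take each of $A_1,\dots,A_d,N',A'_1,\dots,A'_d$ repeated $W+1$ times, so that $s=(2d+1)(W+1)$. Let $P$ be as in Prop.~\ref{reciprocity}(2) for $a=(N,A)$. Define
$$
g(q)=\bbe\Big(-P(q)-\sum_{i\ge1}k_{i0}\frac{A_i\bar q}{N}\Big)
$$
if $X<q\le2X$ and $N\nmid q$, and $g(q)=0$ otherwise.

Apply \eqref{rec} to both factors in $S$. Every $P_x$ that is not part of $P$ has coefficients periodic modulo one of $A_j$, $N'$, $A'_j$. By Lemma~\ref{degenerate} it contributes a degenerate factor. The remaining terms with $k_{ij}$ and the remaining coprimality conditions are also periodic modulo these numbers, so they are degenerate too.

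This leaves the factor $\bbe(\Omega/q_t)$, where $\Omega=\Omega(N,A)-\Omega(N',A')\ll X^{W+1/10}$. Write $q_t=q'+z$, where $z\ll N_0H$ is the contribution of the $W+1$ variables attached to $N'$. If $q_t>X$, then $q'>X/2$ and
$$
\frac\Omega{q_t}=\Omega\sum_{j=0}^W\frac{(-z)^j}{q'^{\,j+1}}+O(X^{-1}).
$$
The main term, taken to be $0$ when $q'\le X/2$, has degree at most $W$ in these $W+1$ variables. So its exponential is degenerate. Lemma~\ref{shift} now gives
\begin{equation}\label{Sg}
|S|^{2^s}\ll\frac1X+\EE_\tau\Big|\frac1X\sum_q\square_\tau g(q_t)\Big| .
\end{equation}

\subsection{The remaining Weyl sum}
No step is divisible by $N$, and $H<N$. So, outside a proportion $O(1/H)$ of the $\tau$,
\begin{equation}\label{distinct}
t^\iota\cdot L\not\equiv t^{(0)}\cdot L\pmod N\qquad\text{for all }\iota\ne0 .
\end{equation}
Fix such a $\tau$, and write $q=y+Nx$ with $0\le y<N$. If $N$ divides some $y+t^\iota\cdot L$, then $\square_\tau g(q_t)=0$. Otherwise $\square_\tau g(q_t)$ is supported on an interval of $O(X/N)$ values of $x$. On that interval it is the exponential of a polynomial in $x$ of degree at most $M$. By Prop.~\ref{reciprocity}(2), the coefficient of $x^M$ is $\pm\alpha$, where
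$$
\alpha=\frac{r\cdot u}{W!N},\qquad
u_\bm=W!N\sum_\iota(-1)^{|\iota|}D_\bm(N;y+t^\iota\cdot L,A).
$$
By Lemma~\ref{congruence}, the $u_\bm$ are integers of size $O(N^{W+1})$, and
$$
r^*\cdot u\equiv-W!\sum_\iota(-1)^{|\iota|}\omega^*(y+t^\iota\cdot L,A)\pmod N .
$$
The right side is a rational function of $y$ over $\FF_N$ of bounded degree. By \eqref{distinct} and regularity it has a pole at $y=-t^{(0)}\cdot L$, so it has $O(1)$ zeros. These classes contribute $O(X/N)$ to the sum over $q$.

For any other class, choose a reduced fraction $b/\ell$ with $1\le\ell\le X^{1/2}$ and $|\ell\alpha-b|\le X^{-1/2}$. If $\ell<N$, then Lemma~\ref{model} applied to $\ell u$ gives $N\mid\ell\,r^*\cdot u$, which is false. Thus $N\le\ell\le X^{1/2}$.

By Weyl's inequality \cite[Lemma 2.4]{Vaughan}, the sum over an interval of length $Q$ is
$$
\ll_\eta Q^{1+\eta}\big(\ell^{-1}+Q^{-1}+\ell Q^{-M}\big)^{2^{1-M}}\qquad(\eta>0).
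$$
We use this when $Q\ge X/N^2$, and the trivial bound otherwise. In both cases the class contributes $O(XN^{-1-2^{-M}})$. Summing over $y$, we obtain from \eqref{Sg}
$$
|S|^{2^s}\ll H^{-1}+N_0^{-2^{-M}}
$$
for every regular tuple. Together with \eqref{ES}, this proves Thm.~\ref{bound}(1). \qed

\section{Bounds in the case of Zagier's sums}

We prove Thm.~\ref{bound}(2). Now $W=n\ge4$, and we write $r$, $\omega$, $\varrho$ for $r_\bz$, $\omega_\bz$, $\varrho_\bz$. The product $a_0\cdots a_d\,\omega(a)$ is a homogeneous polynomial of degree $n$. So for positive $a_i$,
\begin{equation}\label{Omega}
\Omega(a)\ll\frac{(\max_ia_i)^n}{a_0\cdots a_d}.
\end{equation}
Choose $w=w_X$, bounded by $1$ and supported in $(X,2X]$, such that
$$
E(X)=\frac1X\sum_qw(q)K(q).
$$

\subsection{Irrational multiplier}
We need a standard lemma of Vinogradov type.

\begin{lem}\label{vino}
Let $0<\epsilon<1$, $0<\eta\le\epsilon/8$ and $Y\ge4/\epsilon$. Suppose that $\|\kappa+j\alpha\|\le\eta$ for at least $\epsilon Y$ integers $j\in[1,Y]$. Then $\|\ell\kappa\|\le34\eta/\epsilon^2$ for some integer $1\le\ell\le2/\epsilon$.
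\end{lem}
\begin{proof}
Two such $j$ differ by some $\ell\le2/\epsilon$, so $\vartheta=\|\ell\alpha\|\le2\eta$. Suppose that $\vartheta>0$. Along a class modulo $\ell$, the point $\kappa+j\alpha$ moves around $\FT$ in steps of length $\vartheta$. It visits the arc $[-\eta,\eta]$ at most $Y\vartheta/\ell+2$ times, with at most $4\eta/\vartheta$ terms in each visit. Hence $\epsilon Y\le4\eta Y+8\ell\eta/\vartheta$. This gives $Y\vartheta\le16\ell\eta/\epsilon$, which also holds when $\vartheta=0$. Finally, $\|\ell\kappa\|\le\ell\eta+Y\vartheta$.
\end{proof}

Let $r\notin\FQ$. Fix $H$, and use scheme (II) with $N_0$ as in Lemma~\ref{sampling}. It is enough to bound
$$
S_N=\EE_A\Big|\frac1X\sum_qw(q)F(q;N,A)\Big|
$$
as $X\to\infty$, uniformly in the fixed prime $N>H$. We take the $d$ steps
$$
L=(NA_1,A_2,\dots,A_d).
$$
Outside a proportion $O(H^{-1/(2d)})$ of the $A$, we have $N\nmid A_1$ and $L_j\ge XH^{-1-1/(2d)}$ for all $j$. For such $A$, \eqref{Omega} gives $\Omega(N,A)/X\ll H^{-1/2}$.

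Let $x\ne0$. Since $(N,A_1)=1$, the set $J(x)$ does not contain both $0$ and $1$. So $|J(x)|$ of the steps are periods of the coefficients of $P_x$. By Prop.~\ref{reciprocity}(1) and Lemma~\ref{degenerate}, $\bbe(P_x(q_t))$ is degenerate. The periodic terms with $k_{ij}$ and the coprimality conditions are degenerate as well.

Thus Lemma~\ref{shift} applies with $g(q)=w(q)\bbe(-P_0(q))$. The only monomial of $-P_0(q_t)$ that involves all the variables is $\kappa_0t_1\cdots t_d$, where $\kappa_0=-r\gamma_nd!$ is irrational. The other monomials do not affect the box norm. Therefore
\begin{equation}\label{SN}
S_N^{2^d}\ll H^{-1/(2d)}+\EE_A\frac1X\sum_q\big\|w(q_t)\bbe(\kappa_0t_1\cdots t_d)\big\|_\square^{2^d},
\end{equation}
where the excluded $A$ have been restored by positivity.

Let $\tau'$ consist of the first $d-1$ pairs of variables in $\tau$, and put
$$
\kappa=\kappa_0\prod_{j<d}\big(t_j^{(0)}-t_j^{(1)}\big),\qquad
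w'(q)=\square_{\tau'}\,w\Big(q+\sum_{j<d}t_jL_j\Big).
$$
By Parseval's identity, the sum over $q$ in \eqref{SN} equals
\begin{multline*}
\EE_{\tau'}\sum_q\big|\EE_{t\in I_H}w'(q+tA_d)\bbe(\kappa t)\big|^2\\
=\EE_{\tau'}\int_\FT|\widehat{w'}(\alpha)|^2\,\big|\EE_{t\in I_H}\bbe(t(\kappa+A_d\alpha))\big|^2d\alpha .
\end{multline*}
Here $w'$ does not depend on $A_d$, and $\int|\widehat{w'}|^2\le X$. The last factor is at most $1/H$ unless $\|\kappa+A_d\alpha\|\le H^{-1/2}$. Average over $A_d$ and apply Lemma~\ref{vino}. For fixed $\epsilon$ and large $H$, the last term of \eqref{SN} is then at most
$$
\epsilon+\frac1H+\operatorname{Prob}_{\tau'}\Big(\min_{1\le\ell\le2/\epsilon}\|\ell\kappa\|\le34\,\epsilon^{-2}H^{-1/2}\Big).
$$
By Weyl's theorem on polynomials in several variables, $\kappa$ becomes equidistributed modulo $1$ as $H\to\infty$. So the probability tends to $0$. Letting $X\to\infty$, then $H\to\infty$, then $\epsilon\to0$, we get $E(X)\to0$.

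\subsection{Rational multiplier}
Let $r=u/v$ with integers $u\ne0$ and $v\ge1$. Consider the complex measures
$$
\mu_X=\frac1X\sum_q\frac{w(q)}{q^d}\sum_{p\in(\FZ/q\FZ)^d}F(q;1,p)\,\delta_{(q/X,\,p/q)}
$$
on $[1,2]\times\FT^d$. Their total variations are dominated by measures that tend to Lebesgue measure. So every sequence $X\to\infty$ has a subsequence along which $\mu_X$ tends weakly to $\beta(\rho,\theta)\,d\rho\,d\theta$ with $|\beta|\le1$. By the same domination, the convergence holds against all Riemann integrable functions. Put
$$
G(\theta)=\int_1^2\beta(\rho,\theta)\,d\rho .
$$
Then $E(X)\to\int G$ along the subsequence. It suffices to show that $G=0$ almost everywhere. We do this by showing that every Fourier coefficient of $G^v$ vanishes.

Fix $h\in\FZ^d$ and $H$, and use scheme (I) with the steps $L=A$. Below, $o(1)$ denotes a quantity whose upper limit in absolute value, as $X\to\infty$ along the subsequence, tends to $0$ as $N_0\to\infty$. It is uniform in $N$, $b$, $t$ and $\tau$. For $b\in\FF_N^d$ define the local average
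$$
G_N(b)=\int_1^2\EE_{\eta\in(0,1/H]^d}\ \beta\Big(\rho,\frac bN+\frac{\eta}{N\rho}\Big)d\rho .
$$

\begin{lem}\label{local}
We have
$$
\EE_N\EE_b\,G_N(b)^v\bbe(h\cdot b/N)=\int_{\FT^d}G(\theta)^v\bbe(h\cdot\theta)\,d\theta+o(1).
$$
\end{lem}
\begin{proof}
If $\beta$ is continuous, then $G_N(b)=G(b/N)+o(1)$, and the claim is the convergence of Riemann sums. In general, choose a continuous $\beta'$ with $|\beta'|\le1$ and $\|\beta-\beta'\|_2\le\epsilon$. Define $G'$ and $G'_N$ from $\beta'$. Then $\|G-G'\|_1\le\epsilon$, and by Lemma~\ref{sampling}(I)
$$
\EE_N\EE_b|G_N(b)-G'_N(b)|\le\int_1^2\!\!\int_{\FT^d}|\beta-\beta'|\,\nu_\rho\,d\theta\,d\rho\ll\epsilon .
$$
Let $\epsilon\to0$.
\end{proof}

Call $b$ \emph{good} if all $b_j\ne0$ and $t\cdot b\ne1$ for all $t\in I_H^d$. All but a proportion $o(1)$ of the $b$ are good. For good $b$ put
$$
b_t=\frac{b}{1-t\cdot b}\in\FF_N^d .
$$
For each $t$, the map $b\mapsto b_t$ is injective. Let
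$$
\sL_{N,b}=\{(q,A)\in\FZ^{n}: N\nmid q,\ A\equiv-qb\bmod N\}.
$$
Let $\sR$ be the box $-dX<q\le2X$, $0<A_j\le X/H$, and let $\EE_{N,b}$ denote the average over $(q,A)\in\sL_{N,b}\cap\sR$, with $N$ and $b$ fixed. Finally, for $b\in(\FF_N^*)^d$ put
$$
\chi_N(b)=\bbe\Big(-rD_\bz(N;1,-b)+\frac1N\sum_{i\ge1}k_{i0}b_i\Big).
$$

\begin{lem}\label{structure}
For good $b$, there are degenerate functions $\Lambda_{q,A}$ such that
$$
G_N(b_t)=(d+2)\,\chi_N(b_t)\,\EE_{N,b}\big(w(q_t)\Lambda_{q,A}(t)\big)+o(1)\qquad(t\in I_H^d).
$$
\end{lem}
\begin{proof}
The shift $(q,A)\mapsto(q_t,A)$ is a bijection from $\sL_{N,b}$ to $\sL_{N,b_t}$. The image of $\sR$ contains every point with $X<q\le2X$ and $0<A_j\le X/H$.

Lift $b_t$ to $\FZ^d$. For $(q,A)\in\sL_{N,b_t}$, the vector $p=(A+qb_t)/N$ is integral, and
$$
F(q;N,A)=F(q;1,p),\qquad \frac pq=\frac{b_t}N+\frac A{Nq}.
$$
So the sum of $w(q_t)F(q_t;N,A)$ over $\sL_{N,b}\cap\sR$ equals $X^{n}\int\rho^d\,d\mu_X$, taken over the region $\theta\in b_t/N+(0,1/(HN\rho)]^d$, except that the terms with $N\mid q$ are missing. Hence this sum is $X^n(HN)^{-d}(G_N(b_t)+o(1))$. The set $\sL_{N,b}\cap\sR$ has $X^n(HN)^{-d}(d+2+o(1))$ points. Therefore
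$$
G_N(b_t)=(d+2)\,\EE_{N,b}\big(w(q_t)F(q_t;N,A)\big)+o(1).
$$

Now apply \eqref{rec} when $w(q_t)\ne0$. Since $b$ is good, $N$ divides neither $q_t$ nor any $A_j$, and $(q_t,A)\equiv q_t\cdot(1,-b_t)\pmod N$. By Prop.~\ref{reciprocity}(2) with $M=0$, the terms $P_{k/N}$ for $0<k<N$ and the periodic terms with $k_{i0}$ together give $\chi_N(b_t)$.

The other $P_x$ with $x\ne0$ give degenerate factors, by Prop.~\ref{reciprocity}(1) and Lemma~\ref{degenerate}. So do the other periodic terms and the conditions $(q_t,A_j)=1$. The only monomial of $P_0(q_t)$ that involves all the variables is $r\gamma_nd!\,t_1\cdots t_d/N=o(1)$. Finally, outside a proportion $o(1)$ of the points we have $A_j\ge XH^{-1}N^{-1/(2d)}$ for all $j$, and then $\Omega(N,A)/X=o(1)$ by \eqref{Omega}.
\end{proof}

We have no formula for $\chi_N$, but Lemma~\ref{congruence} gives one for its $v$-th power. With $h'=h+v(k_{i0})_{i\ge1}$,
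$$
\psi_N(b):=\chi_N(b)^v\bbe\Big(\frac{h\cdot b}N\Big)=\bbe\Big(\frac{u\,\omega(1,-b)+h'\cdot b}N\Big),
$$
where $\omega$ is evaluated in $\FF_N$. Let $\EE_b^*$ denote the average over good $b$.

\begin{lem}\label{weil}
If $t^{(0)}_j\ne t_j^{(1)}$ for all $j$, then $\EE^*_b\,\square_\tau\psi_N(b_t)=o(1)$.
\end{lem}
\begin{proof}
Write $b=-A/y$, and average over $(y,A)\in(\FF_N^*)^n$ instead. Then $b_t=-A/(y+t\cdot A)$. By homogeneity, $\square_\tau\psi_N(b_t)=\bbe(f_A(y)/N)$, where
$$
f_A(y)=\sum_\iota(-1)^{|\iota|}\Big(u\,\omega(y+t^\iota\cdot A,A)-\frac{h'\cdot A}{y+t^\iota\cdot A}\Big).
$$
By Lemma~\ref{polar}, $\varrho(A)$ contains the monomial $A_1^d/(A_2\cdots A_d)$. As $d>1$, this monomial is not linear. So $u\varrho(A)-h'\cdot A$ is a nonzero Laurent polynomial modulo every large $N$.

For all but a proportion $O(1/N)$ of the $A$, this Laurent polynomial does not vanish and $t^\iota\cdot A\ne t^{(0)}\cdot A$ for all $\iota\ne0$. Then $f_A$ has a simple pole at $-t^{(0)}\cdot A$. For a nonconstant rational function of bounded degree over $\FF_N$, with $N$ large, Weil's theorem bounds the additive character sum by $O(N^{1/2})$ (see \cite{Weil,MM}). The restriction to good $b$ omits only $O(H^d)$ values of $y$.
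\end{proof}

We can now finish the proof. Raise the identity of Lemma~\ref{structure} to the $v$-th power and multiply by $\bbe(h\cdot b_t/N)$. Write the $v$-th power of $\EE_{N,b}$ as an average $\EE_{N,b}^{(v)}$ over $v$ independent points $(q^{(i)},A^{(i)})$. Averaging over $t$, $b$ and $N$, and using Lemma~\ref{local}, we get
$$
\int G^v\bbe(h\cdot\theta)\,d\theta=(d+2)^vZ+o(1),
$$
where
$$
Z=\EE_N\EE_b^*\,\EE^{(v)}_{N,b}\,\EE_t\ \psi_N(b_t)\prod_{i=1}^vw\big(q^{(i)}_t\big)\prod_{i=1}^v\Lambda_{q^{(i)},A^{(i)}}(t).
$$
The last product is again degenerate. By \eqref{box} and H\"older's inequality,
\begin{equation}\label{Z}
|Z|^{2^d}\le\EE_\tau\EE_N\EE_b^*\ \square_\tau\psi_N(b_t)\,\big(\EE_{N,b}V_\tau\big)^v,
\qquad V_\tau(q,A)=\square_\tau w(q+t\cdot A).
\end{equation}

The function $V_\tau$ is bounded by $1$ and does not depend on $N$ or $b$. Let $m_\tau$ be its mean over $\sR$. After removing a proportion of $\sR$ that tends to $0$ as $X\to\infty$, we may assume that its sides are multiples of every prime $N\in(N_0,2N_0]$. The residues of $(q,A)$ modulo these primes are then independent. So the conditional expectations of $V_\tau-m_\tau$ given these residues are mutually orthogonal, and their squared norms add up to at most $1$.

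For each $N$, the sets $\sL_{N,b}$ are disjoint unions of classes modulo $N$, each of density at least $N^{-d}/2$. Hence, for large $X$,
$$
\sum_N\EE_b\,|\EE_{N,b}V_\tau-m_\tau|^2\le3 .
$$
The number of primes $N$ tends to infinity with $N_0$. So we may replace $\EE_{N,b}V_\tau$ by $m_\tau$ in \eqref{Z}, at a cost $o(1)$. Lemma~\ref{weil} applies to all but a proportion at most $d/H$ of the $\tau$, and we obtain $|Z|^{2^d}\le d/H+o(1)$. Therefore
$$
\Big|\int_{\FT^d}G(\theta)^v\bbe(h\cdot\theta)\,d\theta\Big|\le(d+2)^v(d/H)^{2^{-d}} .
$$
Since $H$ and $h$ are arbitrary, $G^v=0$ almost everywhere, and hence so is $G$. This completes the proof of Thm.~\ref{bound}. \qed

\subsection{Proof of Thm.~\ref{main} and Thm.~\ref{rate}}
For $h\in\FZ^d\times\FZ^\sM$, let $K_h(q)$ be the mean over the points \eqref{points} of the character with frequency $h$. The Erd\H os--Tur\'an--Koksma inequality \cite{KN} gives
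$$
\Delta(q)\ll\frac1R+\sum_{0<\|h\|_\infty\le R}|K_h(q)|\qquad(R\ge1).
$$
If every $h_\bm$ is zero, then $K_h(q)$ is a product of normalized Ramanujan sums, and $|K_h(q)|\le R/\varphi(q)$. Otherwise $K_h(q)=(q/\varphi(q))^dK(q)$, where $K$ is the sum of Def.~\ref{GKS} with multipliers $h_\bm r_\bm$, with $k_{i0}=h_i$, and with the other $k_{ij}$ zero.

The factor $(q/\varphi(q))^d$ has bounded mean square, and $|K|\le1$. So in the second case
$$
\frac1X\sum_{X<q\le2X}|K_h(q)|\ll E(X)^{1/2}.
$$
Fix $R$ and apply Thm.~\ref{bound}, then let $R\to\infty$. This gives $\sum_{X<q\le 2X}\Delta(q)=o(X)$, and Thm.~\ref{main} follows by dyadic summation.

If $W>n$, the uniformity in Thm.~\ref{bound}(1) allows us to take $R=X^{\delta'}$ with $\delta'>0$ small in terms of $W$. There are $O(R^{W+2^W})$ frequencies, and Thm.~\ref{rate} follows. \qed

\begin{remark}
Joint equidistribution can fail when different weights are mixed. By \cite{JL}, the nine numbers $R(i,j)q^{i+j-2}s_{ij}(p,q)$ with $i,j\in\{1,3,5\}$ are congruent modulo $1$ to fixed integer combinations of the six fractions $p^l/q$ and $\bar p^{\,l}/q$, $l=1,3,5$. So some nontrivial integer combination of them is always an integer.
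\end{remark}

\end{document}
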